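\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Res}{{\mathcal R}}
\newcommand{\Du}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\step}[1]{\medskip\noindent{\bf\em #1:}}

\begin{document}

\title[The exact lifespan for quasilinear wave equations]
{The exact lifespan for 3-dimensional quasilinear wave equations exterior to arbitrary obstacles}
\author{Claude}
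\date{Autonomous unpublished manuscript}

\begin{abstract}
We study scalar quadratic quasilinear wave equations $\Box u=Q(u,u',u'')$ with data of size $\e$, in $\R^3$ or outside a smooth obstacle. We prove that the solution stays small until the time $(T_*+o(1))/\e^2$, and that at this time it reaches an amplitude which is independent of $\e$. The constant $T_*$ is the lifespan of a semilinear problem with a source on the light cone, and we decide exactly when it is finite. It follows that the lower bounds of Lindblad, Du--Zhou and Helms--Metcalfe are sharp for every such equation that contains $u^2$. No assumption is made on trapped rays. We require only that the linear wave with the given data has finite integrated local energy. This holds for all data under the decay hypotheses used previously, and outside every obstacle it holds for all data supported far enough away.
\end{abstract}

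\maketitle

\section{Introduction}

This article determines when a solution of size $\e$ to a three dimensional quasilinear wave equation stops being small, if the nonlinearity contains the square of the solution. A lower bound $c/\e^2$ was proved in \cite{Lindblad} without a boundary, in \cite{DZ} outside star-shaped obstacles, and in \cite{HM} outside obstacles with rapid decay of local energy. We obtain a matching upper bound, with the exact constant, and without any sign condition on the nonlinearity. We also replace the hypothesis on the obstacle by a hypothesis on a single linear solution. Every smooth obstacle is thereby allowed, however strongly it traps.

We first fix the setting. The obstacle $\K$ is either empty or the closure of a bounded open set with smooth boundary, and $\Omega=\R^3\setminus\K$ is connected. After a translation and a dilation, a nonempty $\K$ lies in $\{|x|<1\}$ and has $0$ as an interior point. We consider
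\begin{equation}\label{main}
\begin{cases}
\Box u=Q(u,u',u''),\quad (t,x)\in\R_+\times\Omega,\\
u|_{\partial\K}=0,\\
u(0,\cd)=\e f,\quad \partial_tu(0,\cd)=\e g,
\end{cases}
\end{equation}
where $u$ is real valued, $\Box=\partial_t^2-\Delta$, and $u'=(\partial_tu,\nabla u)$. We take $f,g\in C_c^\infty(\Omega)$, so the compatibility conditions hold for every $\e$. The nonlinearity is
\[Q(u,u',u'')=Q^0(u,u')+\gamma^{\alpha\beta}(u,u')\partial_\alpha\partial_\beta u,\]
with repeated indices summed from $0$ to $3$. The functions $Q^0$ and $\gamma^{\alpha\beta}=\gamma^{\beta\alpha}$ are smooth near the origin, where they vanish to second and first order respectively. The quadratic part of $Q$ is written
\begin{equation}\label{Q2}
Q_2(u)=au^2+b^\alpha u\,\partial_\alpha u+c^{\alpha\beta}\partial_\alpha u\,\partial_\beta u
+d^{\alpha\beta}u\,\partial_\alpha\partial_\beta u+e^{\alpha\beta\mu}\partial_\mu u\,\partial_\alpha\partial_\beta u .
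\end{equation}

Let $v$ solve $\Box v=0$ with the Dirichlet condition and data $(f,g)$. Put $\Omega_\rho=\Omega\cap\{|x|<\rho\}$. We call $(f,g)$ \emph{admissible} if
\begin{equation}\label{adm}
\partial_t^kv\in L^2(\R_+\times\Omega_4),\qquad k=0,1,2,\dots.
\end{equation}
Proposition \ref{propAdm} verifies this in two situations.
\begin{itemize}
\item All data are admissible if the local energy decays at a square integrable rate, with any finite loss of derivatives. This covers $\K=\emptyset$ and the obstacles of \cite{DZ} and \cite{HM}, among them those of Ikawa \cite{Ikawa}.
\item For every obstacle there is an $R_0$ such that all data supported in $\{|x|>R_0\}$ are admissible. In this generality the uniform decay of local energy is only logarithmic \cite{Burq1}.
\end{itemize}

The constant in the lifespan is defined as follows. For admissible data the radiation field
\[\F(s,\omega)=\lim_{r\to\infty}r\,v(s+r,r\omega),\qquad (s,\omega)\in\R\times\Sp^2,\]
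exists and is square integrable together with its derivatives. With $\hat\omega=(1,-\omega)$, set
\begin{equation}\label{calA}
\A(\omega)=\int_\R\Bigl(a\F^2+(c^{\alpha\beta}-d^{\alpha\beta})\hat\omega_\alpha\hat\omega_\beta\,(\partial_s\F)^2\Bigr)\,ds .
\end{equation}
The limit problem, which is posed without an obstacle, is
\begin{equation}\label{limit}
\Box U=aU^2+\frac{\A(x/|x|)}{|x|^2}\,\delta(t-|x|),\qquad U=0\ \text{ for } t<0 .
\end{equation}
By this we mean that $U=U_0+W$, where
\begin{equation}\label{U0}
U_0(t,x)=\frac{\mathbf 1_{|x|<t}}{4\pi}\int_{\Sp^2}\frac{\A(\omega)}{t-x\cdot\omega}\,d\omega
\end{equation}
and $W$ is the finite energy solution of $\Box W=a(U_0+W)^2$ with vanishing data at $t=0$. We let $T_*\in(0,\infty]$ be its lifespan.

For $\delta>0$, let $T_\e$ be the supremum of those $T$ for which \eqref{main} has a smooth solution on $[0,T]\times\overline\Omega$ with $|u|<\delta$. Our main result is the following.

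\begin{theorem}\label{thm1}
Let $\K$ and $Q$ be as above. There is a $\delta_0>0$, depending only on $\K$ and $Q$, such that for $0<\delta\le\delta_0$ and all admissible $(f,g)$,
\begin{equation}\label{lifespan}
\lim_{\e\to0}\e^2T_\e=T_* .
\end{equation}
If $T_*<\infty$ and $\e$ is small, then $u$ is smooth on $[0,T_\e]\times\overline\Omega$ and $\max|u(T_\e,\cd)|=\delta$. Moreover,
\begin{equation}\label{profile}
\e^{-4}(u-\e v)(t/\e^2,x/\e^2)\to U(t,x)\quad\text{in }L^3_x,
\end{equation}
locally uniformly for $t\in(0,T_*)$.
\end{theorem}

The function $\A$ may be negative or change sign. This does not prevent the instability.

\begin{theorem}\label{thm2}
We have $T_*<\infty$ if and only if $a\A\not\equiv0$. Suppose that $a\ne0$. Then there is an admissible $(f_0,g_0)$ such that, for any admissible $(f,g)$, the data $(f,g)+\sigma(f_0,g_0)$ have $T_*<\infty$ for all but at most two $\sigma\in\R$. If also $a(c^{\alpha\beta}-d^{\alpha\beta})\hat\omega_\alpha\hat\omega_\beta\ge0$ on $\Sp^2$, then $T_*<\infty$ for all nonzero admissible data.
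\end{theorem}

One cannot claim in this generality that a singularity forms. We shall see that all small solutions of
\begin{equation}\label{example}
\Box u=u^2-(\partial_tu)^2+|\nabla u|^2
\end{equation}
in $\R^3$ are global, although by the two theorems each nonzero one reaches the amplitude $\delta$ at a time comparable to $\e^{-2}$. Under a sign condition a singularity does form.

\begin{theorem}\label{thm3}
Suppose that $Q=N_0(u,u')+\partial_tN_1(u,u')+\partial_t^2N_2(u)$, where the $N_j$ are smooth everywhere, vanish to second order at the origin, and satisfy $N_1,N_2\ge0$ and $N_0\ge c_0u^2$ with $c_0>0$. If $\K=\emptyset$, one may add to $Q$ the spatial divergence of any smooth function of $(u,u')$ that vanishes to second order. Then for all nonzero admissible data $T_*$ is finite, and \eqref{lifespan} also holds for the maximal time of existence of a smooth solution.
\end{theorem}

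Examples are $\Box u=u^2$ and $\Box u=u^2+2\partial_tu\,\partial_t^2u$. Our results concern scalar equations and data vanishing near $\partial\K$, whereas the lower bound of \cite{HM} allows general compatible data and its method extends to systems. We assert nothing about data that are not admissible.

For $\Box u=u^2$ in $\R^3$, John \cite{John1} found that the lifespan has the order $\e^{-2}$, and Lindblad \cite{Lindblad0} proved that $\e^2T_\e$ converges. The idea of a limit problem with a source on the light cone is Lindblad's. When $\K=\emptyset$, the lower bound in \eqref{lifespan} belongs to the circle of ideas of \cite{Lindblad0, Lindblad}, and we claim no novelty for it. Upper bounds for $\Box u=|u|^p$ in exterior domains, under sign conditions on the data, are in \cite{ZH} and \cite{SW}. To our knowledge, all earlier upper bounds of order $\e^{-2}$ use positivity of the nonlinearity.

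When $Q_2$ does not involve the undifferentiated solution, the role of \eqref{lifespan} is played by the lower bound of John \cite{John2} and H\"ormander \cite{Htext}, whose sharpness was studied by Alinhac \cite{Alinhac}. Katayama and Kubo \cite{KK} proved a semilinear version outside nontrapping obstacles. See \cite{DHY} for recent sharp lifespan bounds outside convex obstacles in two dimensions. These results for exterior domains, like those of \cite{MS} and \cite{HM}, rely on a rate of local energy decay for all linear waves.

For the lower bound we expand $u$ to second order in $\e$ and measure the remainder in $L^3$, which is the norm that reaches the critical size at time $\e^{-2}$. The estimates that we use for the remainder hold in every domain. Only $\partial_t$ is commuted through the equation, so the difficulty with the scaling vector field that is faced in \cite{HM} does not arise.

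The upper bound is the main point. The limit problem describes amplitudes of size $\e^4$, and one must show that the terms with derivatives, which have no sign, do not stop the growth before the amplitude $\delta$. We prove that if $|u|\le\delta$ for a further time $D$, then the energy of the remainder is much smaller than $D^{-2}$ on every ball of radius $D$. The derivative terms are then negligible in a test function argument, which bounds $\iint u^2$ across the time $T_*/\e^2$. The limit problem forbids this. The test function method goes back to \cite{Kato} and \cite{MP}, and the convexity argument to Levine \cite{Levine}. Their combination with local energies at the scale of the remaining time is modeled on the work of Merle and Zaag \cite{MZ} on semilinear blow-up rates.

The article is organized as follows. Section 2 contains the energy estimates and the proof of admissibility. In Section 3 we estimate the first two terms of the expansion. Section 4 treats the limit problem and proves Theorem \ref{thm2}. Theorems \ref{thm1} and \ref{thm3} are proved in Sections 5 and 6.

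\section{Energy estimates}

We write $r=|x|$, $\omega=x/r$ and
\[[\phi]_n=\sum_{1\le|\alpha|\le n}|\partial_{t,x}^\alpha\phi|,\qquad |\phi|_n=|\phi|+[\phi]_n .\]
Norms over a set are taken over its intersection with $\Omega$, and functions on $\Omega$ are extended by zero when needed. The forward solution operator on $\R^{1+3}$ is $\Box_0^{-1}$. We fix $R\ge3$ so that $f,g$ vanish for $r\ge R-1$, and a cutoff $0\le\beta\le1$ in $C_c^\infty(\{r<3\})$ which equals $1$ for $r\le2$. We let $\Theta$ be the harmonic function on $\Omega$ that equals $1$ on $\partial\K$ and vanishes at infinity, with $\Theta=0$ if $\K=\emptyset$. Unless we say otherwise, the constant in $\lesssim$ may depend on $\K$, $Q$, $f$ and $g$, but not on $t$ or $\e$.

\subsection{Estimates in $L^3$}
Let $P$ be the square root of the Dirichlet Laplacian $-\Delta$ on $\Omega$. Since $\|\phi\|_6\lesssim\|\nabla\phi\|_2=\|P\phi\|_2$, interpolation and duality give
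\[\|\phi\|_3\lesssim\|P^{1/2}\phi\|_2,\qquad \|P^{-1/2}F\|_2\lesssim\|F\|_{3/2}.\]
Thus the Duhamel operator $\Du F(t)=\int_0^tP^{-1}\sin((t-s)P)F(s)\,ds$ satisfies
\begin{equation}\label{L3}
\|\Du F(t)\|_3\lesssim\|P^{1/2}\Du F(t)\|_2\le\int_0^t\|P^{-1/2}F\|_2\,ds\lesssim\int_0^t\|F\|_{3/2}\,ds ,
\end{equation}
with constants that do not depend on the domain.

\begin{lemma}\label{lemL3}
{\rm(a)} If $F\in L^1(\R_+;L^{3/2})$, then $\|\Du F(t)\|_3\to0$ as $t\to\infty$.

{\rm(b)} If $F\in L^1([0,T];L^{3/2}(\R^3))$, then as $\e\to0$
\[\sup_{0\le t\le T/\e^2}\bigl\|\Du\bigl(\e^8F(\e^2\cd)\bigr)(t)-\e^4(\Box_0^{-1}F)(\e^2t,\e^2\cd)\bigr\|_3=o(\e^2).\]
\end{lemma}

\begin{proof}
(a) By \eqref{L3}, dominated convergence and density, it suffices to show that $\phi(t)=e^{\pm itP}\psi$ tends to $0$ in $L^3$ when $\psi$ has compact spectral support in $(0,\infty)$. We use the completeness of the wave operators, which holds for every obstacle (\cite[Chapter 9]{Taylor}; see also \cite{Wilcox}). It provides $\psi_\pm\in L^2(\R^3)$ with $\|\phi(t)-e^{\pm it\sqrt{-\Delta_{\R^3}}}\psi_\pm\|_2\to0$. Hence $\phi(t)\to0$ in $L^2+L^\infty$. As $\phi(t)$ is bounded in $L^2\cap L^6$, we get $\|\phi\|_3^3\le\|\phi\|_{L^2+L^\infty}\|\phi^2\|_{L^1\cap L^2}\to0$.

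(b) We rescale, so that the obstacle becomes $\e^2\K$ and the claim is convergence in $L^\infty([0,T];L^3)$. By \eqref{L3} we may assume $F\in C_c^\infty((0,T)\times\R^3)$. Let $\chi_\e$ be a fixed smooth function of $\log r/\log\e$ that vanishes for $r\le\e$ and equals $1$ for $r\ge\e^{1/2}$. Then $\|\nabla\chi_\e\|_{3/2}+\|\Delta\chi_\e\|_{3/2}\lesssim|\log\e|^{-1/3}$. So $\chi_\e\Box_0^{-1}F$ solves the Dirichlet problem with a source that tends to $F$ in $L^1L^{3/2}$, and \eqref{L3} finishes the proof.
\end{proof}

\subsection{Energy estimates for perturbations of $\Box$}
Let $\Box_\gamma=\Box-\gamma^{\alpha\beta}(t,x)\partial_\alpha\partial_\beta$, with $\gamma^{\alpha\beta}$ symmetric and sufficiently small. Its energy density is
\[e(\phi)=|\phi'|^2-2\gamma^{0\alpha}\partial_t\phi\,\partial_\alpha\phi+\gamma^{\alpha\beta}\partial_\alpha\phi\,\partial_\beta\phi\approx|\phi'|^2 .\]

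\begin{lemma}
Let $\phi$ be smooth and vanish on $\partial\K$ and for large $r$. If the weight $\varphi\ge0$ satisfies $\partial_t\varphi+2|\nabla\varphi|\le0$, then
\begin{equation}\label{energy}
\frac d{dt}\Bigl(\int e(\phi)\varphi\,dx\Bigr)^{1/2}\le C\|\gamma'\|_\infty\Bigl(\int e(\phi)\varphi\,dx\Bigr)^{1/2}+C\|\varphi^{1/2}\Box_\gamma\phi\|_2 .
\end{equation}
For $n\ge1$, $x_0\in\R^3$ and $10\le D\le\infty$, we have at each time
\begin{equation}\label{elliptic}
\|[\phi]_{n+1}\|_{L^2(B(x_0,D))}\le C\sum_{k\le n}\|\partial_t^k\phi'\|_{L^2(B(x_0,2D))}+C\||\Box\phi|_{n-1}\|_{L^2(B(x_0,2D))}.
\end{equation}
The constants depend only on $\K$ and $n$.
\end{lemma}

\begin{proof}
For \eqref{energy}, multiply $\Box_\gamma\phi$ by $2\varphi\,\partial_t\phi$ and integrate by parts. The energy flux vanishes on $\partial\K$ and has length at most $2e(\phi)$, so the terms in which $\varphi$ is differentiated have a nonpositive sum.

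Estimate \eqref{elliptic} is a local form of the elliptic regularity bound used in \cite{MS, HM}. Write $\Delta\partial_t^k\phi=\partial_t^{k+2}\phi-\partial_t^k\Box\phi$ and induct on the number of spatial derivatives. On unit balls away from $\K$, apply the interior estimate to $\nabla\partial_t^k\phi$. On $\Omega_3$, apply the estimate up to the boundary, together with Poincar\'e's inequality on $\Omega_4$. Then sum the squares over the sets that meet $B(x_0,D)$.
\end{proof}

We also use the standard local theory for \eqref{main}; see \cite[Section 9]{KSS} and \cite[Section 6.4]{Htext}. For small $\e$ there is a unique smooth solution for a short time, and every smooth solution vanishes for $r\ge t+R$. A smooth solution on $[0,T)$ extends smoothly past $T$ if $|u|_1$ stays below a small constant, depending on $Q$, and $\||u|_9\|_2$ stays bounded.

\subsection{Integrated local energy}

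\begin{proposition}\label{propAdm}
{\rm(a)} Suppose that $\K=\emptyset$, or that there are $n$ and $p\in L^2(\R_+)$ such that
\[\|\phi'(t)\|_{L^2(\Omega_{10})}\le p(t)\sum_{|\alpha|\le n}\|\partial_x^\alpha\phi'(0)\|_2\]
for all smooth Dirichlet waves $\phi$ with data supported in $\{r<10\}$. Then all $f,g\in C_c^\infty(\Omega)$ are admissible.

{\rm(b)} For every $\K$ there is an $R_0$ such that all $f,g\in C_c^\infty(\{r>R_0\})$ are admissible.
\end{proposition}

\begin{proof}
(a) Let $v_0$ be the free wave with data $(f,g)$. Huygens' principle settles the case $\K=\emptyset$. Otherwise it shows that $v-(1-\beta)v_0$ has data supported in $\{r<3\}$ and a source supported in $\{2\le r\le3,\ t\le R+3\}$. Cut the source into finitely many smooth pieces, each lasting for at most unit time. Once such a piece has ended, the corresponding solution is a Dirichlet wave with data supported in $\{r<10\}$. The hypothesis, applied to its time derivatives, and Poincar\'e's inequality give \eqref{adm}.

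(b) We need two facts about the outgoing resolvent $\mathbf R(\lambda)=(P^2-\lambda^2)^{-1}$, both valid for every obstacle. First, $\chi\mathbf R(\lambda)\chi$ is holomorphic near the real axis for each spatial cutoff $\chi$ \cite[Chapter 4]{DyZw}. Second, there is an $R_0$ such that $\|\chi\mathbf R(\lambda)\chi\|\le C_\chi/\lambda$ for $\lambda\ge1$ and $\chi\in C_c^\infty(\{r>R_0\})$. This is due to Burq \cite{Burq2} and Cardoso and Vodev \cite{CV}.

For real $\psi\in C_c^\infty(\{r>R_0\})$, the spectral measure $\mu_\psi$ of $P$ has the density
\[\mu_\psi'(\lambda)=\frac{2\lambda}\pi\operatorname{Im}\la\mathbf R(\lambda)\psi,\psi\ra .\]
By the first fact it is continuous and is $O(\lambda^2)$ at $0$. By the second, $\mu_\psi'=\lambda^{-4j}\mu'_{\Delta^j\psi}=O(\lambda^{-4j})$ at infinity for every $j$. Let $(e_j)$ be an orthonormal basis of $L^2(\Omega_4)$. The Dirichlet heat kernel is dominated by the free one, so
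\[\sum_j\mu_{e_j}([0,\lambda])\lesssim\sum_j\la e^{-P^2/\lambda^2}e_j,e_j\ra\lesssim\lambda^3 .\]
Plancherel's theorem and the Schwarz inequality for spectral measures now give, for $k\ge-1$,
\[\int_\R\|e^{itP}P^k\psi\|^2_{L^2(\Omega_4)}\,dt=\sum_j\int_\R|\la e^{itP}P^k\psi,e_j\ra|^2\,dt
\le2\pi\sum_j\int\lambda^{2k}\mu'_\psi\,d\mu_{e_j}<\infty .\]
Since $\partial_t^kv$ is a combination of $e^{\pm itP}P^kf$ and $e^{\pm itP}P^{k-1}g$, this proves \eqref{adm}.
\end{proof}

Part (b) is related to the resolvent estimates of \cite{DV}, in which only one of the two cutoffs meets the trapped set.

\section{Pointwise decay estimates}

From now on $(f,g)$ is admissible. We estimate $v$ and the second term $u_2$ of the expansion of $u$.

\subsection{The linear solution}

\begin{lemma}\label{lemv}
There is a nonnegative $h\in L^2(\R)$, constant on each $[n,n+1)$, $n\in\mathbb Z$, such that
\begin{equation}\label{vbound}
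|v|_{25}\lesssim V:=\frac{h(t-r)}{\la r\ra},\qquad
\Bigl|v-\frac{\F(t-r,\omega)}r\Bigr|_{25}\lesssim\frac{h(t-r)}{r^2}\quad\text{for }r\ge2R.
\end{equation}
The field $\F$ vanishes for $s<-R$, and its derivatives of order at most $25$ are $O(h(s))$.
\end{lemma}

\begin{proof}
By \eqref{adm} and elliptic regularity, all derivatives of $v$ lie in $L^2(\R_+\times\Omega_3)$. Let $\chi_0(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Set $v_1=\chi_0(1-\beta)v$ and $G=\Box v_1$. Both $G$ and $v-v_1$ are supported in $\{r\le R\}$ and have all derivatives in $L^2_{t,x}$. Let the value of $h$ on $[n,n+1)$ be the supremum of $|G|_{30}+|v-v_1|_{30}$ over $t\ge0$ with $|t-n|\le2R+2$, or zero if there is no such $t$. Then $h\in L^2$ by Sobolev embedding. We have
\[v_1(t,x)=\frac1{4\pi}\int\frac{G(t-|x-y|,y)}{|x-y|}\,dy ,\]
which gives the first bound. For $r\ge2R$ and $|y|\le R$, the functions $|x-y|-r+\omega\cdot y$ and $|x-y|^{-1}-r^{-1}$ are symbols in $x$ of orders $-1$ and $-2$. The other claims follow, with $\F(s,\omega)=\frac1{4\pi}\int G(s+\omega\cdot y,y)\,dy$.
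\end{proof}

Since $h$ has no rate of decay, we control $V$ through the maximal function
\[m(t)^2=\sup_{\rho\ge1}\frac1\rho\int_{t-\rho}^{t+\rho}h(s)^2\,ds .\]
We shall also need the functions
\[Z_\tau(x)=\frac1\tau\log\frac{2\tau}{\tau-r}\quad\text{if }\tau>\max(r,1),\qquad Z_\tau(x)=0\quad\text{otherwise},\]
which are bounded in $L^3$ uniformly in $\tau$. Let $\kappa(t)$ be the least number such that, at time $t$ and for all $\phi$ and $\tau$,
\begin{equation}\label{kappa}
\|V\|_{9/2}+\|V\|_6+\|V\|_\infty\le\kappa,\qquad \int V\phi^2\,dx\le\kappa\|P^{1/2}\phi\|_2^2,\qquad \int VZ_\tau^2\,dx\le\kappa .
\end{equation}
By duality,
\begin{equation}\label{dual}
|F|\le V|\phi|\quad\Longrightarrow\quad\|P^{-1/2}F\|_2\le\kappa^{1/2}\|V^{1/2}\phi\|_2 .
\end{equation}

\begin{lemma}\label{lemV}
The function $m$ is bounded, and $\int_Im\,dt\le C\|h\|_2|I|^{1/2}$ for every interval $I$. For $\phi\in H^1_0(\Omega)$,
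\begin{equation}\label{hardy}
\|V\phi\|_2\le Cm(t)\|\nabla\phi\|_2 .
\end{equation}
Finally $\kappa\le Cm$, and $\int_0^T\kappa\,dt=o(T^{1/2})$ as $T\to\infty$. The constants $C$ are absolute.
\end{lemma}

\begin{proof}
Clearly $m\le\|h\|_2$. The weak type maximal inequality gives $|\{m>\lambda\}|\le C\lambda^{-2}\|h\|_2^2$, which implies the bound for $\int_Im$. As $h$ is constant on unit intervals,
\begin{equation}\label{hm}
h(t-r)^2\le(1+r)m(t)^2,\qquad\int_0^\rho h(t-r)^2\,dr\le2\rho\,m(t)^2\quad\text{for all }\rho>0 .
\end{equation}
The function $\Phi(r)=\int_r^\infty\|(\partial_r\phi)(\rho\cd)\|_{L^2(\Sp^2)}\,d\rho$ is nonincreasing and dominates $\|\phi(r\cd)\|_{L^2(\Sp^2)}$. By \eqref{hm} and Hardy's inequality,
\[\|V\phi\|_2^2\le\int_0^\infty h(t-r)^2\Phi^2\,dr\le2m^2\int_0^\infty\Phi^2\,dr\le8m^2\|\nabla\phi\|_2^2 .\]
This is \eqref{hardy}. The square root is operator monotone, so $\int V\phi^2\le Cm\|P^{1/2}\phi\|_2^2$. From \eqref{hm} we also get $\|V\|_p\le C_pm$ for $4<p\le\infty$ and, by the Schwarz inequality,
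\[\int VZ_\tau^2\,dx\le\frac C\tau\int_0^\tau h(t-r)\log^2\frac{2\tau}{\tau-r}\,dr\le Cm .\]
Thus $\kappa\le Cm$.

The quantity $\kappa$ is subadditive in $h$, and $h$ is the sum of a compactly supported step function and one with arbitrarily small $L^2$ norm. For the last claim it therefore suffices to show that $\kappa=O(t^{-5/9})$ when $h$ has compact support. In that case $V\lesssim t^{-1}\mathbf 1_\Sigma$ for large $t$, where $\Sigma=\{|r-t|\le C\}$. So $\|V\|_p\lesssim t^{-1+2/p}$ and $\int VZ_\tau^2\lesssim t^{-1}\log^2t$. Integration in $r$ from infinity gives
\[\int_\Sigma\phi^2\,dx\lesssim\min\bigl(t\|P\phi\|_2^2,\ \|\phi\|_2\|P\phi\|_2,\ \|\phi\|_2^2\bigr).\]
Split $\phi$ spectrally into the part with $P\le1/t$, the $O(\log t)$ dyadic parts with $1/t<P\le1$, and the part with $P>1$. Using the three bounds in this order, we find $\int V\phi^2\lesssim t^{-1}\log t\,\|P^{1/2}\phi\|_2^2$.
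\end{proof}

\subsection{The second iterate}
Let $u_2=\Du\,Q_2(v)$. This function is smooth, since $v$ vanishes near $\partial\K$ for small $t$. It is supported in $\{r\le t+R\}$.

\begin{proposition}\label{propu2}
For all $t\ge0$,
\begin{equation}\label{u2bound}
\||u_2|_{20}\|_3\lesssim1,\qquad\int V|u_2|_{20}^2\,dx\lesssim\kappa(t).
\end{equation}
As $t\to\infty$,
\begin{equation}\label{u2limit}
\|u_2(t)-U_0(t)\|_3+\|[u_2]_{10}\|_3+\||u_2|_{10}\|_\infty\to0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $A(s,\omega)$ be obtained from \eqref{Q2} by replacing $u$, $\partial_\alpha u$ and $\partial_\alpha\partial_\beta u$ with $\F$, $\hat\omega_\alpha\partial_s\F$ and $\hat\omega_\alpha\hat\omega_\beta\partial_s^2\F$. Integration by parts gives $\int A\,ds=\A$. Take a smooth $\chi(r)$ that is $0$ for $r\le4R$ and $1$ for $r\ge5R$, and put $F_0=\chi(r)r^{-2}A(t-r,\omega)$. Then $F_0=0$ for $t\le3R$, and \eqref{vbound} gives
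\begin{equation}\label{F0}
|F_0|_{20}\lesssim h(t-r)^2r^{-2}\mathbf 1_{r\ge4R},\qquad|Q_2(v)-F_0|_{20}\lesssim h(t-r)^2\la r\ra^{-3}.
\end{equation}

\step{The free part}
Let $z=\Box_0^{-1}F_0$. In the retarded integral write $y=\varrho\xi$ with $\xi\in\Sp^2$, and replace $\varrho$ by the variable $s=t-\varrho-|x-y|$. With $\tau=t-s$ we have $|ds/d\varrho|=(\tau-x\cdot\xi)/|x-y|$. Therefore
\begin{equation}\label{z}
z(t,x)=\frac1{4\pi}\int_{\tau>r}\int_{\Sp^2}\frac{A(s,\xi)\,\chi(\varrho)}{\tau-x\cdot\xi}\,d\xi\,ds,\qquad
\varrho=\frac{\tau^2-r^2}{2(\tau-x\cdot\xi)}\in\Bigl[\frac{\tau-r}2,\tau\Bigr].
\end{equation}
The same computation shows that $\Box U_0$ is the measure in \eqref{limit}. Applied to the majorant in \eqref{F0}, it also gives
\begin{equation}\label{zmaj}
|z|_{20}\lesssim\int h(s)^2Z_{t-s}(x)\,ds .
\end{equation}
For fixed $s$, the inner integral in \eqref{z} differs from $\mathbf 1_{r<t}\int A(s,\xi)(t-x\cdot\xi)^{-1}d\xi$ by $o(1)$ in $L^3$ as $t\to\infty$. Indeed, after the rescaling $x\mapsto\tau x$ the factor $\chi(\varrho)$ tends to $1$, and dilations act continuously on $L^3$. Both functions are $O(h(s)^2)$ in $L^3$. By dominated convergence, $\|z(t)-U_0(t)\|_3\to0$.

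\step{The boundary correction}
If $\K=\emptyset$, put $\tilde z=z$. Otherwise let $z_0(t)=z(t,0)$ and
\[\tilde z=z-z_0(t-r)\Theta-\beta\,\bigl(z-z_0(t-r)\bigr),\]
which vanishes on $\partial\K$. For $r\le3$ the kernel $\chi(\varrho)/(\tau-x\cdot\xi)$ in \eqref{z} is smooth and vanishes for $\tau\le4R$. It is $O(\tau^{-1})$, and its derivatives of positive order are $O(\tau^{-2})$. Set $k=h^2*\la\cd\ra^{-2}$. Then $k\in L^1$, $h^2\lesssim k$, and $k$ varies by a bounded factor on unit intervals. We obtain
\[|z_0^{(j)}|\lesssim k\quad(j\ge1),\qquad|z-z_0(t-r)|_{22}\lesssim k(t)\quad\text{on }\Omega_3 .\]
The expansion of $\Theta$ in spherical harmonics gives $|\Theta|_{22}\lesssim\la r\ra^{-1}$ and $|\partial_r(r\Theta)|_{22}\lesssim\la r\ra^{-2}$. Also
\[\Box\bigl(z_0(t-r)\Theta\bigr)=2z_0'(t-r)\,r^{-1}\partial_r(r\Theta).\]
Together with \eqref{F0}, these facts show that $\zeta=u_2-\tilde z$ satisfies
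\begin{equation}\label{boxzeta}
|\Box\zeta|_{20}\lesssim k(t-r)\la r\ra^{-3}.
\end{equation}
Furthermore
\[|\tilde z-z|_{20}\lesssim\int h(s)^2\,\frac{\mathbf 1_{\tau-r>1}}{\la r\ra(\tau-r)}\,ds .\]
The last kernel is $O(Z_\tau)$, and it tends to $0$ in $L^3$ as $\tau\to\infty$. Hence \eqref{zmaj} holds for $\tilde z$, and $\|\tilde z(t)-U_0(t)\|_3\to0$. By Minkowski's inequality and \eqref{kappa}, $\tilde z$ satisfies both bounds in \eqref{u2bound}.

\step{The remainder}
Summing \eqref{boxzeta} over the shells $n\le r<n+1$, we find for $p=3/2$ and $p=2$ that
\[\sup_t\||\Box\zeta|_{20}\|_p+\int_0^\infty\||\Box\zeta|_{20}\|_p\,dt\lesssim\|k\|_1\sum_{n\ge1}n^{-3+2/p}<\infty .\]
The function $\zeta$ has vanishing boundary values and Cauchy data. So \eqref{L3}, \eqref{energy} and \eqref{elliptic} bound $\|P^{1/2}\zeta\|_2+\|[\zeta]_{21}\|_2$ uniformly in $t$. By Sobolev embedding and \eqref{kappa}, this gives \eqref{u2bound} for $\zeta$, and thus for $u_2$. Lemma \ref{lemL3}(a) gives $\|\zeta(t)\|_3\to0$, so $\|u_2(t)-U_0(t)\|_3\to0$.

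For the other two limits, choose $\phi\in C_c^\infty(\R^3)$ close to $U_0(1,\cd)$ in $L^3$, and set $\phi_t(x)=t^{-1}\phi(x/t)$. For large $t$, the function $u_2-\phi_t$ is small in $L^3([t,t+1]\times\Omega)$. It is bounded in $W^{20,3}$ of that slab by a constant independent of $\phi$. By interpolation it is small in $W^{19,3}$. Since $\|[\phi_t]_{10}\|_3+\||\phi_t|_{10}\|_\infty\to0$, Sobolev embedding completes the proof of \eqref{u2limit}.
\end{proof}

Our approximate solution and its residual are
\[\bar u=\e v+\e^2u_2,\qquad\Res=Q(\bar u,\bar u',\bar u'')-\Box\bar u .\]

\begin{corollary}\label{cor}
Let $\nu(t)=C(\e m(t)+\e^2)$, where $C$ is sufficiently large. Then
\begin{equation}\label{nu}
\||\bar u|_{10}\|_\infty\le\nu,\qquad\||\bar u|_{10}\,\phi\|_2\le\nu\|\nabla\phi\|_2,\qquad\int_I\nu\,dt\lesssim\e|I|^{1/2}+\e^2|I|
\end{equation}
for $\phi\in H^1_0(\Omega)$ and all intervals $I$. For fixed $T$ and $0\le t\le T/\e^2$,
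\begin{equation}\label{res}
\||\bar u|_{10}\|_2\lesssim\e,\qquad\||\Res|_8\|_2\lesssim\e^3,\qquad\int_0^{T/\e^2}\||\Res|_8\|_2\,dt=o(\e^2).
\end{equation}
\end{corollary}

\begin{proof}
We have $|\bar u|_{10}\lesssim\e V+\e^2|u_2|_{10}$. So \eqref{nu} and the first bound in \eqref{res} follow from Lemma \ref{lemV}, \eqref{u2bound} and the inequalities of H\"older and Sobolev. Next,
\[|\Res|_8\lesssim\e^3V|u_2|_{10}+\e^3V^3+\e^4|u_2|_{10}^2 .\]
Thus $\||\Res|_8\|_2\lesssim\e^3\kappa(t)+\e^4\||u_2|_{10}\|_4^2$. The last norm is bounded and tends to $0$ as $t\to\infty$, by \eqref{u2bound} and \eqref{u2limit}. Lemma \ref{lemV} now gives the remaining bounds.
\end{proof}

\section{The limit problem}

All norms in this section are over $\R^3$. The function $U_0$ is homogeneous of degree $-1$, and $|U_0|\lesssim r^{-1}\log\frac{t+r}{t-r}$. Hence $\|U_0(t)\|_p=C_pt^{3/p-1}$ for $p<\infty$. If $W$ is supported in $\{r\le t\}$, then
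\[\|(U_0+W)^2(t)\|_2\lesssim t^{-1/2}+t^{1/2}\|W'(t)\|_2^2 .\]
The energy inequality and a contraction argument therefore give a unique maximal solution $W\in C([0,T_*);H^1)\cap C^1([0,T_*);L^2)$ supported in $\{r\le t\}$. If $T_*<\infty$, then $\|W'(t)\|_2$ is unbounded. We need a stronger form of this criterion.

\begin{proposition}\label{propL2}
If $T_*<\infty$, then $\int_T^{T_*}\|W(t)\|_2^2\,dt=\infty$ for every $T\in(0,T_*)$.
\end{proposition}

\begin{proof}
Put $E=\|W'\|_2$, $y=\|W\|_2$ and $H=\frac12E^2-\frac a3\int W^3dx$. On $[T,T_*)$,
\[\frac{dH}{dt}=a\int(2U_0W+U_0^2)\,\partial_tW\,dx\lesssim E^2+1,\qquad\Bigl|\frac{dy}{dt}\Bigr|\le E .\]
Since $\|W\|_3^3\lesssim y^{3/2}E^{3/2}$, there is a $C_1$ for which $X=H+C_1y^6+1\ge\frac14E^2+y^6+1$. Then $dX/dt\lesssim X+y^5E\lesssim(1+y^2)X$. If $y^2$ were integrable, Gronwall's inequality would bound $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
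If $a\A\equiv0$, then $W=0$ and $T_*=\infty$. Suppose instead that $a\A\not\equiv0$ and $T_*=\infty$. Replacing $U$ by $aU$, we may take $a=1$. Then $U=U_0+\Box_0^{-1}U^2$ on $\R^{1+3}$, and $U\in L^{7/2}_{\rm loc}$. Both properties persist when $U$ and $U_0$ are composed with an orthochronous Lorentz transformation $L$.

Since $\Box U_0\ne0$ and $U_0$ is homogeneous, we can choose $L$ so that $\mu=U_0(L(1,0))\ne0$. Composition with $L$ turns each form $t-x\cdot\omega$ into a positive multiple of another such form. By \eqref{U0}, the spherical mean of $U_0\circ L$ is thus $\frac\mu{2r}\log\frac{t+r}{t-r}$.

Let $\Xi$ be $r$ times the spherical mean of $U\circ L$, and let $n$ be $r/4$ times the spherical mean of $(U\circ L)^2$. In the variables $q=t-r$ and $p=t+r$, d'Alembert's formula reads
\begin{equation}\label{Xi}
\Xi(q,p)=\frac\mu2\log\frac pq+\int_0^q\int_q^pn(q',p')\,dp'\,dq',\qquad0<q\le p .
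\end{equation}
Here $n$ is integrable on bounded sets, because $(U\circ L)^2/r$ is locally integrable on $\R^{1+3}$. The Schwarz inequality gives $n\ge\Xi^2/(2p)$. With $p=e^s$, this says that $\partial_q\partial_s\Xi\ge\frac12\Xi^2$. Testing against a compactly supported $\psi_1(q)^2\psi_2(s)^2$ in the region $0<q<e^s$, we get
\[\|\Xi\,\psi_1\psi_2\|_{L^2(dq\,ds)}\le8\|\psi_1'\|_2\|\psi_2'\|_2 .\]
We may let the interval on which $\psi_2=1$ grow to a half-line while $\|\psi_2'\|_2$ stays bounded. Therefore
\begin{equation}\label{XiL2}
\int_q^\infty\Xi(q,p)^2\,\frac{dp}p<\infty\quad\text{for almost every }q>0 .
\end{equation}

If $\mu>0$, this contradicts \eqref{Xi}. Let $\mu<0$, and take $q_1<q_2$ for which \eqref{XiL2} holds. By \eqref{Xi}, the difference $\Xi(q_2,p)-\Xi(q_1,p)$ is nondecreasing for $p\ge q_2$. By \eqref{XiL2} it can never be positive. At $p=q_2$ this means that $\Xi(q_1,q_2)\ge0$. But \eqref{Xi} shows that $\Xi(q_1,q_2)\to-\infty$ as $q_1\to0$. This proves the first assertion.

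Now let $a\ne0$. For $\phi\in C_c^\infty((-\infty,-4))$, the wave $r^{-1}\phi(t-r)$ has admissible data $(f_0,g_0)$, for which
\[\A=a\|\phi\|_2^2+(c^{\alpha\beta}-d^{\alpha\beta})\hat\omega_\alpha\hat\omega_\beta\|\phi'\|_2^2 .\]
This is nonzero if $\|\phi'\|_2/\|\phi\|_2$ is small. For fixed $\omega$, the value of $\A(\omega)$ at $(f,g)+\sigma(f_0,g_0)$ is then a polynomial in $\sigma$ of degree exactly two, which proves the second assertion.

Under the sign condition, $\A\equiv0$ forces $\F\equiv0$. Then $|v'|\lesssim h(t-r)\la r\ra^{-2}$ by \eqref{vbound}. The conserved energy of $v$ is thus integrable over $\R_+$, so $v=0$.
\end{proof}

The exceptional case does occur. For $\Box u=u^2-(\partial_tu)^2$ and $v=r^{-1}\phi(t-r)$ with $\|\phi\|_2=\|\phi'\|_2$, we have $\A\equiv0$, and so $\e^2T_\e\to\infty$.

\section{Proof of Theorem \ref{thm1}}

Write $\Lambda=\e^{-2}$ and $u=\bar u+w$. With $\gamma^{\alpha\beta}=\gamma^{\alpha\beta}(u,u')$,
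\[\Box_\gamma w=\Phi_0\,w+\Phi_1\cdot w'+\Res,\]
where $\Phi_0,\Phi_1$ are smooth functions of $(\bar u,\bar u',\bar u'',w,w')$ that vanish at the origin. The function $w$ vanishes on $\partial\K$ and has zero Cauchy data. By the equation, its higher time derivatives at $t=0$ are $O(\e^3)$. Set
\[\G=\bigl(|\bar u|_{10}+|w|_7\bigr)[w]_9+|\bar u|_{10}|w|+|\Res|_8 .\]
While $|\bar u|_{10}+|w|_7$ is below a small constant, the chain and product rules give
\begin{equation}\label{product}
\begin{gathered}
\sum_{1\le k\le8}|\Box_\gamma\partial_t^kw|\le C\G,\qquad|\Box_\gamma w|+|\Box w|_7\le C(\G+w^2),\\
|\Box w-aw^2|\le C(\G+|w|^3),
\end{gathered}
\end{equation}
where $C$ depends only on $Q$. Indeed, in each product at most one factor of $w$ carries more than seven derivatives. The term $w^2$ is absent from the first bound because every term of a differentiated equation contains $\Res$, $\bar u$ or a derivative of $w$.

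\subsection{The lower bound}
Fix $T<T_*$. Put $W^\e(t,x)=\e^4W(\e^2t,\e^2x)$ and $\N(t)=\|[w]_9\|_2$. We claim that for small $\e$ the solution exists on $[0,T\Lambda]$, and that
\begin{equation}\label{lower}
\sup_{0\le t\le T\Lambda}\bigl(\N(t)+\|w(t)-W^\e(t)\|_3\bigr)=o(\e^2).
\end{equation}
Since $\|W^\e(t)\|_3\le\e^2\|W(\e^2t)\|_{L^3(\R^3)}$, it suffices by the local theory and continuity to prove \eqref{lower} on any initial subinterval of $[0,T\Lambda]$ on which
\begin{equation}\label{boot1}
\N\le\e^2,\qquad\|w\|_3\le\e^2\Bigl(1+\sup_{[0,T]}\|W\|_{L^3(\R^3)}\Bigr).
\end{equation}
All time integrals and suprema below are over such a subinterval.

\step{Bound for $\N$}
Sobolev embedding gives $\|w\|_6+\||w|_7\|_\infty\lesssim\N$. By \eqref{nu} and \eqref{boot1},
\[\|\G+w^2\|_2\lesssim\nu\N+\||\Res|_8\|_2,\qquad\|\gamma'\|_\infty\lesssim\nu .\]
Apply \eqref{energy} with $\varphi=1$ to $\partial_t^kw$ for $k\le8$, and \eqref{elliptic} with $D=\infty$. In the latter, the term $\nu\N$ is absorbed since $\nu\lesssim\e$. This yields
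\[\N(t)\lesssim\e^3+\int_0^t\bigl(\nu\N+\||\Res|_8\|_2\bigr)\,ds .\]
As $\int_0^{T\Lambda}\nu\,dt\lesssim1$, Gronwall's inequality and \eqref{res} show that $\N=o(\e^2)$.

\step{Bound for $\|P^{1/2}w\|_2$}
Let $\tilde u=u-\e v=\e^2u_2+w$. Then $\Box w=a\tilde u^2+\Res_1$, where
\[|\Res_1|\lesssim\e V|\tilde u|_2+\e^3V^3+[\tilde u]_2|\tilde u|_2+|\tilde u|_2^3 .\]
We estimate the first term by \eqref{dual}, \eqref{kappa} and \eqref{u2bound}, and the others in $L^{3/2}$. The norms of $|\tilde u|_2$ in $L^3$ and $L^\infty$ are $O(\e^2)$, so
\[\|P^{-1/2}\Res_1\|_2\lesssim\e\kappa\bigl(\e^2+\|P^{1/2}w\|_2\bigr)+\e^4\|[u_2]_2\|_3+\e^2\N+\e^6 .\]
By Lemma \ref{lemV}, \eqref{u2limit} and the bound for $\N$,
\[\int\|P^{-1/2}\Res_1\|_2\,dt\le o(1)\bigl(\e^2+\sup\|P^{1/2}w\|_2\bigr).\]
Also $\int\|\tilde u^2\|_{3/2}\,dt\lesssim\e^2$. Thus \eqref{L3} gives first $\sup\|P^{1/2}w\|_2\lesssim\e^2$, and then $\sup\|\Du\Res_1\|_3=o(\e^2)$.

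\step{Comparison with the limit problem}
Apply Lemma \ref{lemL3}(b) to $F=aU^2$. Since $U_0$ is homogeneous of degree $-1$, it shows that $W^\e=a\Du\bigl((\e^2U_0+W^\e)^2\bigr)+o(\e^2)$ in $L^3$. We subtract this from $w=a\Du(\tilde u^2)+\Du\Res_1$ and use \eqref{L3} to get
\[\|(w-W^\e)(t)\|_3\lesssim\e^2\int_0^t\bigl(\|w-W^\e\|_3+\e^2\|u_2-U_0\|_3\bigr)\,ds+o(\e^2).\]
Now \eqref{u2limit} and Gronwall's inequality complete the proof of \eqref{lower}.

In particular $|u|\lesssim\e$ on $[0,T\Lambda]$. Hence $\liminf\e^2T_\e\ge T_*$. The convergence \eqref{profile} follows from \eqref{lower} and \eqref{u2limit}.

\subsection{The upper bound}
Let $T_*<\infty$. Then $a\ne0$, and after replacing $u$ by $au$ we may assume that $a=1$. In this subsection $C$ depends only on $Q$ and $\K$, and $C_M$ may also depend on $M$. We shall choose, in this order, a large $M$, a small $\eta$, a large $D_0\ge10$ and a small $\delta_0$. None of them depends on the data.

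Let $\delta\le\delta_0$. For $0<\theta<T_*/(20M)$, put $J=[(T_*-10M\theta)\Lambda,(T_*+\theta)\Lambda]$. By Corollary \ref{cor}, if $\theta$ is small and $\e$ is small depending on $\theta$, then $D_0\le\theta\Lambda$, $\nu\le\min(\eta,\delta)$, and
\begin{equation}\label{Jsmall}
\int_J\nu\,dt\le\eta,\qquad\int_J\||\bar u|_{10}\|_2^2\,dt\le1,\qquad
\sup_J\||\Res|_8\|_2+\int_J\||\Res|_8\|_2\,dt\le\frac{\eta^2}{3\theta\Lambda}.
\end{equation}

Suppose that $u$ is smooth and $|u|\le\delta$ on $[0,T_1]$, where $T_1\le(T_*+\theta)\Lambda$. For $0\le t\le T_1$, define $D(t)=T_1-t+D_0$ and
\[\E(t)=\sup_{x_0\in\R^3}\Bigl(\|[w]_9\|_{L^2(B(x_0,D(t)))}+D(t)^{-1}\|w\|_{L^2(B(x_0,D(t)))}\Bigr).\]

\begin{proposition}\label{propUpper}
If $D(t)\E(t)\le\eta$ on $[0,T_1]$, then $D(t)\E(t)\le\eta/2$ on $[0,T_1]$.
\end{proposition}

\begin{proof}
For $t\le(T_*-\theta)\Lambda$ we have $\E\le C\N=o(\e^2)$ by \eqref{lower}, and the claim is clear. So fix $t\in((T_*-\theta)\Lambda,T_1]$, and put
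\[D=D(t)\le3\theta\Lambda,\qquad\lambda=\eta/D,\qquad I=[t-2MD,\ \min(t+D/4,T_1)].\]
We must show that $\E(t)\le\lambda/2$. Note that $[t-3MD,T_1]\subset J$.

At any time $s$, on any ball $B$ of radius $D(s)$, Sobolev embedding and \eqref{nu} give
\begin{equation}\label{localG}
\begin{gathered}
\|w\|_{L^6(B)}+\||w|_7\|_\infty\le C\E,\\
\|\G+|w|^3\|_{L^2(B)}\le C(\nu+\E)\E+\||\Res|_8\|_2 .
\end{gathered}
\end{equation}
For the term $|\bar u|_{10}|w|$, we applied \eqref{nu} to $w$ times a cutoff adapted to $B$.

\step{Bound for the space-time $L^2$ norm}
We claim that for $s\in I$, $d=D(s)$ and all $x_0$,
\begin{equation}\label{L2L2}
\int_{|s'-s|\le d/8,\ s'\le T_1}\int_{B(x_0,d)}w^2\,dx\,ds'\le C .
\end{equation}
If $d\le2D_0$, this follows from $|w|\le2\delta$, provided $\delta_0D_0^2\le1$. Otherwise $s+d/2\le T_1$. Take a smooth $0\le\psi_0\le1$ that equals $1$ on $[-\frac18,\frac18]\times B(0,1)$ and is supported in $[-\frac14,\frac14]\times B(0,2)$. Let $\psi(s',x)=\psi_0(\frac{s'-s}d,\frac{x-x_0}d)^4$. Since $|u|\le\delta_0$ and $[u]_2\le1$, the equation gives $\Box u\ge\frac12u^2-C[u]_2^2$. Integrating against $(1-\beta)\psi$, we obtain
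\[\frac12\iint(1-\beta)\psi u^2\le C\iint[u]_2^2+\frac C{d^2}\iint(1-\beta)\psi^{1/2}|u|+C\iint_{r\le3}|u| ,\]
where all integrals are over the support of $\psi$. There $\E\le2\eta/d$. So by \eqref{Jsmall} the first term on the right is at most $C(1+\eta^2/d)$, and the third is at most $C\int(\nu+\E)\,ds'\le C$. The second is at most $\frac14\iint(1-\beta)\psi u^2+C$. Finally $\iint\beta\psi u^2$ is bounded by the third term. Thus $\iint\psi u^2\le C$, and \eqref{L2L2} follows from \eqref{Jsmall}.

\step{Bounds for the error terms}
Fix $x_0$ and let $B^*=B(x_0,8MD)$. For $s\in I$ we have $D(s)\ge3D/4$ and $\E(s)\le2\lambda$. Covering $B^*$ by balls of radius $D(s)$, we find
\begin{equation}\label{Bstar}
\|[w]_9\|_{L^2(B^*)}+\|w\|_{L^6(B^*)}\le C_M\lambda,\qquad\int_I\|\G+|w|^3\|_{L^2(B^*)}\,ds\le C_M\eta\lambda .
\end{equation}
The second bound uses \eqref{localG} and \eqref{Jsmall}. We choose $\eta$ so that every factor $C_M\eta$ that occurs in this proof is at most $M^{-2}$.

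Covering $I\times B^*$ by cylinders as in \eqref{L2L2} gives $\int_I\|w\|^2_{L^2(B^*)}ds\le C_M$. Since $\|w\|_3^3\le\|w\|_2^{3/2}\|w\|_6^{3/2}$, H\"older's inequality in time yields
\begin{equation}\label{cubic}
\frac1D\int_I\int_{B^*}|w|^3\,dx\,ds\le C_MD^{-3/4}\lambda^{3/2}=C_M\eta^{-1/2}D^{-1/4}\lambda^2\le M^{-2}\lambda^2 ,
\end{equation}
if $D_0$ is large. We also take $D_0$ so large that
\begin{equation}\label{D0}
\lambda^{2/3}D=\eta^{2/3}D^{1/3}\ge M^2 .
\end{equation}

By \eqref{cubic} there is a time $t_0\in[t-2MD,t-MD]$ at which $\int_{B^*}|w|^3dx\le M^{-2}\lambda^2$. As $D(t_0)\ge MD$, the number of balls of radius $D(t_0)$ needed to cover $B^*$ is independent of $M$. Hence
\begin{equation}\label{t0}
\|[w(t_0)]_9\|_{L^2(B^*)}\le C\E(t_0)\le C\lambda/M .
\end{equation}
It is this gain of $1/M$ that we now propagate to the time $t$.

\step{Bounds for the local energies}
Let $\Psi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,3]$ and to $0$ on $[4,\infty)$. For $s\in I$ put
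\[\varphi(s,x)=\Psi\Bigl(\frac{|x-x_0|+2(s-t)}D\Bigr).\]
This weight is smooth, is supported in $B^*$, and satisfies $\partial_s\varphi+2|\nabla\varphi|=0$. Also $\int_I\|\gamma'\|_\infty ds\le C_M\eta\le1$. So \eqref{energy}, \eqref{product}, \eqref{Bstar} and \eqref{t0} give
\begin{equation}\label{high}
\sum_{1\le k\le8}\|\partial_t^kw'(t)\|_{L^2(B(x_0,2D))}\le C\lambda/M .
\end{equation}

For $k=0$ the term $w^2$ is not a perturbation, and we include it in the energy. Let $F=\Box w-w^2$ and
\[H(s)=\int\Bigl(\frac12|w'|^2-\frac13w^3\Bigr)\varphi\,dx .\]
Since $\frac12|w'|^2\partial_s\varphi-\partial_sw\,\nabla w\cdot\nabla\varphi\le0$, we have
\[H'(s)\le\|F\|_{L^2(B^*)}\|w'\|_{L^2(B^*)}+\frac CD\int_{B^*}|w|^3\,dx .\]
By \eqref{product}, \eqref{Bstar}, \eqref{cubic} and the choice of $t_0$, it follows that
\begin{equation}\label{Hbound}
H(s)\le CM^{-2}\lambda^2\qquad\text{for }s\in I,\ s\ge t_0 .
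\end{equation}

\step{Bound for the $L^2$ norm at time $t$}
To use \eqref{Hbound}, we need the cubic term to be small at the time $t$, and not just on average. We claim that
\begin{equation}\label{L2t}
\|w(t)\|_{L^2(B(x_0,D))}\le C(\lambda/M)^{1/3}.
\end{equation}
If $D\le2D_0$, then $\lambda\ge\eta/(2D_0)$, and \eqref{L2t} follows from $|w|\le2\delta$ when $\delta_0$ is small.

Otherwise $I'=[t-D/4,t+D/4]\subset I$. Let $y(s)=\|w(s)\|_{L^2(B(x_0,5D))}$. On $I'$ we have $\|w'\|_{L^2(B(x_0,5D))}\le C\lambda$, so $y$ has Lipschitz constant $C\lambda$. Also $\int_{I'}y^2ds\le C$ by \eqref{L2L2}. By \eqref{D0}, every point of $I'$ lies in a subinterval of length $\lambda^{-2/3}$. It follows that $y\le C\lambda^{1/3}$ on $I'$.

Now let $Y(s)=\int w^2\varphi\,dx$. On $I'$ the weight is supported in $B(x_0,5D)$, and the equation gives
\[Y''\ge2\int\bigl((\partial_sw)^2-|\nabla w|^2+w^3\bigr)\varphi\,dx-C\Bigl(y\|F\|_{L^2(B^*)}+\frac{\lambda y}D+\frac{y^2}{D^2}\Bigr).\]
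The first term equals $\int(5(\partial_sw)^2+|\nabla w|^2)\varphi\,dx-6H$. By \eqref{Hbound} and \eqref{D0},
\[Y''\ge-CM^{-2}\lambda^2-C\lambda^{1/3}\|F\|_{L^2(B^*)}\quad\text{on }I' .\]
Let $(Y'')_-$ denote the negative part. For $0<\ell\le D/4$, Taylor's formula and \eqref{Bstar} then give
\[Y(t)\le\frac1{2\ell}\int_{t-\ell}^{t+\ell}Y\,ds+\ell\int_{t-\ell}^{t+\ell}(Y'')_-\,ds
\le C\Bigl(\frac1\ell+\frac{\ell^2\lambda^2}{M^2}+\frac{\ell\lambda^{4/3}}{M^2}\Bigr).\]
We take $\ell=(M/\lambda)^{2/3}$, which \eqref{D0} permits. This proves \eqref{L2t}.

\step{Bound for $\E(t)$}
Estimate \eqref{L2t} holds for every center $x_0$. Covering $B(x_0,4D)$ by balls of radius $D$ and using \eqref{localG}, we get
\[\int|w(t)|^3\varphi(t)\,dx\le C(\lambda/M)^{1/2}\lambda^{3/2}=CM^{-1/2}\lambda^2 .\]
With \eqref{Hbound}, this gives $\|w'(t)\|_{L^2(B(x_0,2D))}\le CM^{-1/4}\lambda$. On the same ball and at the time $t$, we have $\|\G\|_2\le C\eta\lambda$ by \eqref{localG} and \eqref{Jsmall}, and
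\[\|w^2\|_2\le\|w\|_\infty\|w\|_2\le C\lambda\cdot D\lambda=C\eta\lambda .\]
We insert these bounds and \eqref{high} into \eqref{elliptic}. By \eqref{L2t} and \eqref{D0}, the last term in $\E(t)$ is at most $CM^{-2}\lambda$. Altogether $\E(t)\le CM^{-1/4}\lambda$. As $C$ does not depend on $M$, we may fix $M$ so that this is at most $\lambda/2$.
\end{proof}

\step{Conclusion of the proof}
The quantity $\sup_{t\le T_1}D(t)\E(t)$ is continuous in $T_1$. By \eqref{lower} it is at most $\eta/2$ when $T_1\le(T_*-\theta)\Lambda$. By Proposition \ref{propUpper}, it remains so for every $T_1\le(T_*+\theta)\Lambda$ such that $u$ is smooth and $|u|\le\delta$ on $[0,T_1]$. In particular $\E(T_1)\le\eta/D_0$. Thus $|u|_1$ stays small, and $\||u|_9\|_2$ stays bounded because $u$ vanishes for $r\ge t+R$. By the local theory, $u$ is smooth up to and beyond the time $\min(T_\e,(T_*+\theta)\Lambda)$.

Suppose that $T_\e\ge(T_*+\theta)\Lambda$ along a sequence $\e\to0$, and take $T_1=(T_*+\theta)\Lambda$. For $s\le T_*\Lambda$ we have $D(s)\ge\theta\Lambda$. The set
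\[\{(T_*-\theta)\Lambda<s\le T_*\Lambda,\ r\le s+R\}\]
is therefore covered by a number of cylinders as in \eqref{L2L2} that does not depend on $\e$. So the integral of $w^2$ over this set is bounded uniformly in $\e$. The rescaling $w\mapsto\e^{-4}w(\Lambda t,\Lambda x)$ preserves the norm of $L^2_{t,x}$. By \eqref{lower} and Fatou's lemma, $\int_{T_*-\theta}^{T_*}\|W\|_2^2\,dt<\infty$. This contradicts Proposition \ref{propL2}.

Hence $T_\e<(T_*+\theta)\Lambda$ for small $\e$. Since $u$ continues smoothly past $T_\e$, we must have $\max|u(T_\e,\cd)|=\delta$. As $\theta$ may be taken arbitrarily small, Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm3}}

The terms of $Q$ in divergence form do not contribute to $a$. Their contribution to $A(s,\omega)$ is a derivative in $s$. Hence $a\ge c_0$ and $\A\ge c_0\int\F^2ds$. We saw in Section 4 that $\F\not\equiv0$ for nonzero data, so $T_*<\infty$. The lower bound for the maximal time of existence is contained in Theorem \ref{thm1}.

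Suppose that for some $T>T_*$, and along a sequence $\e\to0$, there is a smooth solution on $[0,T_1]$ with $T_1=T/\e^2$. Let $\phi=1-\Theta$, which is harmonic, vanishes on $\partial\K$, and takes values in $[0,1]$. Let $\psi(t)=(1-t/T_1)^4$. We multiply the equation by $\psi\phi$ and integrate by parts. Since $\psi'\le0\le\psi''$, the terms $N_1$ and $N_2$ have a favorable sign, apart from their initial values. When $\K=\emptyset$ we have $\phi=1$, and a spatial divergence integrates to zero. Thus
\[c_0\iint\psi\phi\,u^2\,dx\,dt\le\frac{12}{T_1^2}\iint\psi^{1/2}\phi\,|u|\,dx\,dt+O(\e).\]
The support of $u$ has space-time measure $O(T_1^4)$. By the Schwarz inequality, $\iint\psi\phi\,u^2\lesssim1$. Also $\iint(\e v)^2\lesssim1$ by \eqref{vbound}. We rescale, use \eqref{profile}, and note that $\phi(x/\e^2)\to1$ for $x\ne0$. Fatou's lemma shows that $U$, and hence $W$, is square integrable on $[0,T_*)\times\R^3$. This contradicts Proposition \ref{propL2}. \qed

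\medskip
We finish by verifying the claim about \eqref{example}. The function $y=e^u$ solves $\Box y=y\log^2y$. For small $\e$, the free wave with the same data as $y$ takes values in $[\frac12,2]$. Since $\Box_0^{-1}$ preserves positivity, $y\ge\frac12$. Moreover $y(t,x)\le Y(t)$, where $Y''=Y\log^2Y$, $Y(0)=3$ and $Y'(0)=0$. The function $Y$ is finite for all $t$, because $Y'\le Y\log Y$. So $y$ remains bounded above and away from zero on bounded time intervals, and $u$ is a global smooth solution.

\end{document}
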